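# Shortest robust controlled-phase gates with transmon qubits using repeated bipolar flux pulses

Claude

*Autonomous unpublished manuscript*

## Abstract

Bipolar flux pulses and tunable couplers give a continuous set of controlled-phase gates, but their leakage amplitude is linear in both flux offsets and coupling errors. We present pulse sequences that cancel flux offsets to first order and suppress a relative coupling error $\varepsilon$ to $O(\varepsilon^m)$, for any order $m$ and conditional phase $\phi$. Within the standard two-level exchange model, we determine the shortest interaction time for every $m$ and $\phi$, and prove that these sequences approach it. The minimum exchange area is $2.651\,m+O(\log m)$, compared with $\pi m$ for known composite phase gates, and it vanishes as $\phi^{1/(2m)}$ at small angles. The four- and eight-pulse gates are given in closed form. The four-pulse gate removes first-order flux-offset leakage and never needs more interaction time than the two-pulse gate. All results are analytical; we report no experiments or simulations.

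## I. INTRODUCTION

Large quantum processors need two-qubit gates that stay accurate while control parameters drift. For transmons, fast controlled-phase (CPhase) gates use the resonance between $|11\rangle$ and $|02\rangle$ [1]. With tunable couplers [2], CZ fidelities of 99.93% have been sustained over many hours [3].

Net-zero pulses make such gates repeatable and protect their phases against slow flux noise [4,5]. They have been extended to continuous gate sets [6]. Smirnov *et al.* [7] combined them with a tunable coupler in the Bipolar Interleaved Amplitude-Tuned (BAT) gate, where a weak pulse between two full swaps of opposite polarity sets the conditional phase. This scheme has three limitations. Its echo does not protect the leakage amplitude, it does not correct coupling errors, and it needs two full swaps even for a small angle.

Composite pulses are a known remedy for coupling errors. Building on Ref. [8], Gevorgyan and Vitanov [9] obtained an $O(\varepsilon^m)$ phase gate from $2m$ full swaps arranged in two phase-shifted halves. Their solutions are analytical for $m\le4$ and numerical for $m\le9$. Recent universal sequences also use full swaps [10]. Shorter robust pulses have been found by variational methods at low order [11] and by numerical optimization [12], and lower bounds are known for first-order compensation [13,14]. To our knowledge, the minimum duration at general order and angle has remained open. Appendix A compares the schemes.

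In this work, we find this minimum and approach it with the controls of the BAT gate. We introduce the double BAT (DBAT) sequence, a mirror-symmetric bipolar pulse train played twice. Its error is governed by one real polynomial, which we optimize exactly. We then prove that no other waveform has a smaller area than the limit of these sequences. The same sequences cancel flux offsets to first order, so this protection costs no interaction time.

## II. RESULTS

We first define the model and construct the sequences. We then state the speed limit, give explicit gates, and evaluate their errors. The proofs are in Appendices B–D.

### A. Model setup

We label states as $|Q1,CPL,Q2\rangle$ and work in the frame that removes single-qubit phases. As in Refs. [6,15], we keep only the resonant pair $\{|101\rangle,|002\rangle\}$:

$$
H/\hbar=\Delta(t)\,|002\rangle\langle002|+\lambda\,g(t)\,\sigma_x . \tag{1}
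$$

The detuning $\Delta$ and coupling $g$ are arbitrary real integrable controls, and $\lambda=1+\varepsilon$ is an unknown constant. The cost of a gate is its exchange area $A=\int|g|\,dt$. A full swap has area $\pi/2$. If $|g|\le g_{\max}$, the gate lasts at least $A/g_{\max}$.

Fix a target phase $0<\phi<2\pi$ and write $s=\sin(\phi/2)$. For the propagator $U$, let $u=\langle101|U|101\rangle$ and define

$$
\mathcal E=\big\|(U-e^{i\phi})|101\rangle\big\|,\qquad \mathcal E^2=2-2\,\mathrm{Re}(e^{-i\phi}u). \tag{2}
$$

This error includes both leakage and conditional-phase error. The average gate fidelity [16] is $F=(|3+e^{-i\phi}u|^2+3+|u|^2)/20$, so $1-F=[3\mathcal E^2+2(1-|u|^2)]/20$. Since $0\le1-|u|^2\le\mathcal E^2$,

$$
\tfrac{3}{20}\,\mathcal E^2\le1-F\le\tfrac14\,\mathcal E^2 . \tag{3}
$$

A gate has **order $m$** if $\mathcal E=O(|\varepsilon|^m)$. We denote by $A_m(\phi)$ the infimum of the area over all controls of order $m$.

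Our sequences use strong resonant pulses of area $\theta$, and weak bipolar pulses applied with the coupling off. Their propagators are

$$
X=e^{-i\lambda\theta\sigma_x},\qquad D(\alpha)=\mathrm{diag}(1,e^{i\alpha}). \tag{4}
$$

Phases acquired during delays are included in $\alpha$. The BAT gate is $XD(\phi-\pi)X$ with $\theta=\pi/2$. It has area $\pi$ and error $2s|\cos(\pi\lambda/2)|$, so its order is one.

We also allow static flux offsets $\delta$ on the lines that carry bipolar pulses. We assume that these lines idle at flux-symmetry points, that the Hamiltonian depends smoothly on flux, and that each strong pulse is symmetric in time. Pulses of opposite polarity then have propagators $X(\delta)$ and $X(-\delta)$, both symmetric matrices. Each $D(\alpha)$ is even in $\delta$.

### B. CPhase implementation

Suppose a gate consists of the same operation $V$ played twice. The Cayley–Hamilton theorem gives

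$$
U=V^2=(\mathrm{tr}\,V)\,V-\det V . \tag{5}
$$

Thus $\mathrm{tr}\,V=0$ removes leakage, and the determinant sets the conditional phase.

In a DBAT sequence, each half has an even number $n$ of strong pulses and mirror-symmetric phases:

$$
V=D(\alpha_n)\,X\,D(\alpha_{n-1})\cdots X\,D(\alpha_0),\qquad\alpha_j=\alpha_{n-j}. \tag{6}
$$

The first $n/2$ pulses are positive and the rest are negative. The full gate is net-zero and has four blocks with polarities $+,-,+,-$. Its first and last $D$ do not affect $\mathcal E$ and can be omitted.

**Result 1.** *Let $M$ be even. Let $h$ be a real even polynomial of degree at most $M$, with $|h|\le1$ on $[-1,1]$ and $h(1)=s$. There is a DBAT sequence of at most $2M$ pulses for which*

$$
\mathcal E(\lambda,0)=2|h(\cos\lambda\theta)|,\qquad
\mathcal E(\lambda,\delta)\le2|h(\cos\lambda\theta)|+O(|\delta|^2), \tag{7}
$$

*uniformly for bounded $\lambda$. Its single-qubit phases are even in $\delta$.*

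*Moreover, given any sequence of $2M$ pulses of area $\theta$ with arbitrary interleaved phases, $h$ can be chosen so that the DBAT error at $\delta=0$ is no larger at every $\lambda$.*

The second statement shows that the DBAT form loses nothing, even when robustness is required over a finite range of couplings.

### C. Minimum gate duration

Fix $m\ge1$ and an even $M\ge2m$. Consider the real polynomials of degree $M$ that are divisible by $(x^2-1)^m$ and bounded in modulus by one on $[-1,1]$. Let $P_M$ be the one with the largest leading coefficient. Constrained Chebyshev polynomials of this kind were studied in Ref. [17].

By the alternation theorem [18], $P_M$ is unique and therefore even. It takes the values $\pm1$ alternately at $M-2m+1$ points of $(-1,1)$. All its zeros thus lie in $[-1,1]$, and it increases from zero for $x\ge1$. Hence there is a unique $\theta_M\in(0,\pi/2)$ with

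$$
P_M(\sec\theta_M)=s . \tag{8}
$$

**Result 2.** *A sequence of $N=2M$ pulses of common area $\theta$ can have order $m$ only if $\theta\ge\theta_M$. The DBAT sequence with $h(c)=P_M(c\sec\theta_M)$ attains equality. Over all controls in Eq. (1),*

$$
A_m(\phi)=\inf_M\,2M\theta_M=\lim_{M\to\infty}2M\theta_M . \tag{9}
$$

*At fixed $m$ and $\phi$, the $N$-pulse area exceeds this limit by at most $O(1/N)$.*

The limit can be bracketed by elementary functions. Let $j_l$ be the spherical Bessel function, and set

$$
B_m=\max_{y\in\mathbb R}|y\,j_{2m-1}(y)|,\qquad
\mathcal I_m(t)=\sum_{k\ge0}\frac{t^{2m+2k}}{2^k\,k!\,(4m+2k-1)!!}. \tag{10}
$$

**Result 3.** *For every $m$ and $\phi$,*

$$
2\,\mathcal I_m^{-1}(s)\le A_m(\phi)\le2\,\mathcal I_m^{-1}(B_ms). \tag{11}
$$

*In particular, $A_m$ scales as $\phi^{1/(2m)}$ when $\phi\to0$. At fixed $\phi$ and large $m$,*

$$
A_m(\phi)=4z_0\,m+O(\log m), \tag{12}
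$$

*where $z_0=0.66274\ldots$ is the Laplace limit, the positive root of $z\,e^{\sqrt{1+z^2}}=1+\sqrt{1+z^2}$. Finally, $A_m(\phi)<\pi m$ except when $m=1$ and $\phi=\pi$.*

Sequences of $2m$ full swaps are therefore optimal only for the uncorrected CZ gate. At high order the saving approaches 15.6%. At small angles the ratio of the two areas tends to zero.

### D. Explicit pulse sequences

For $M=2m$ we have $P_M=(x^2-1)^m$. This gives a gate of $4m$ pulses at every order:

$$
A=4m\arctan\!\big(s^{1/(2m)}\big),\qquad
\mathcal E=2s\left|1-\frac{\sin^2\lambda\theta}{\sin^2\theta}\right|^m,\qquad\theta=\frac{A}{4m}. \tag{13}
$$

At $\phi=\pi$, the area and error profile match those of Ref. [9], with flux-offset protection added. At every other angle the area is smaller. The leading coefficient of $\mathcal E$ is then larger, by a factor below $(4/\pi)^m$.

**Four pulses ($m=1$).** The polarities are $+,-,+,-$. The interleaved phases are $(\alpha_+,\alpha_-,\alpha_+)$, where

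$$
\alpha_\pm=\frac{\phi-\pi}{2}\pm\arccos(s\cot^2\theta). \tag{14}
$$

Any $\theta<\pi/2$ with $\tan^2\theta\ge s$ works, and equality gives the shortest gate. The fixed choice $\theta=\pi/4$ has the BAT area and reaches every $\phi$ through the weak-pulse amplitudes alone.

**Eight pulses ($m=2$).** The polarities are $+,+,-,-,+,+,-,-$, and $\tan^4\theta=s$. The interleaved phases are $(\gamma,\gamma+q,\gamma,\gamma-q,\gamma,\gamma+q,\gamma)$, where

$$
\gamma=\frac{\phi-\pi}{4},\qquad
\cos q=-\frac{(1-\sqrt s)^2/4+\sin^2(\gamma/2)\cos\gamma}{\cos^2(\gamma/2)} . \tag{15}
$$

**Twelve pulses ($m=2$).** With $z=1-x^2$, the equioscillating polynomial is

$$
P_6=\frac{z^2(z_1-z)}{1-z_1},\qquad4z_1^3=27(1-z_1),\qquad z_1\approx0.89411 . \tag{16}
$$

The phases follow from the recursion in Appendix B.

Table I lists the areas. At $\phi=\pi/4$, the four-pulse gate needs 29% less interaction time than BAT. At the same angle, the twelve-pulse gate improves on the four-swap gate by 21% and on a pair of optimized inversions by 15%. For the order-two CZ gate we do not improve on that pair, but Eq. (11) shows that it is within 2% of the global minimum.

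**TABLE I.** Exchange area $A$. The ranges in the last row are Eq. (11) with $B_2\approx1.1493$, rounded outward.

| Order | Scheme | $\phi=\pi/8$ | $\pi/4$ | $\pi/2$ | $\pi$ |
|---|---|---|---|---|---|
| 1 | BAT [7] | 3.14 | 3.14 | 3.14 | 3.14 |
| 1 | DBAT, 4 pulses | 1.66 | 2.22 | 2.80 | 3.14 |
| 1 | Limit $A_1$ | 1.52 | 2.08 | 2.72 | 3.14 |
| 2 | Four swaps [9] | 6.28 | 6.28 | 6.28 | 6.28 |
| 2 | Two inversions from [11] | 5.84 | 5.84 | 5.84 | 5.84 |
| 2 | DBAT, 8 pulses | 4.69 | 5.33 | 5.94 | 6.28 |
| 2 | DBAT, 12 pulses | 4.31 | 4.97 | 5.61 | 6.00 |
| 2 | Limit $A_2$ | 4.02–4.16 | 4.67–4.83 | 5.33–5.50 | 5.73–5.91 |

### E. Contribution of control errors and decoherence

We use the 20-ns swap time of Ref. [7]. For rectangular pulses it corresponds to $g/2\pi=12.5$ MHz in Eq. (1).

First, let a flux offset detune the two polarities by $\pm\kappa$. For the CZ gate, Appendix E gives the leading terms

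$$
\mathcal E_{\rm BAT}\simeq\frac{|\kappa|}{g},\qquad
\mathcal E_{\text{4-pulse}}\simeq\frac{4-\pi}{8}\left(\frac{\kappa}{g}\right)^2 . \tag{17}
$$

At $\kappa/2\pi=0.5$ MHz, the infidelity bound $\mathcal E^2/4$ falls from $4\times10^{-4}$ to $7\times10^{-9}$, at the same 40-ns interaction time. Curvature of the flux dependence changes the second coefficient in Eq. (17), but not its order.

Next, take a 3% coupling error. The BAT CZ gate has $1-F=2.2\times10^{-3}$. The eight- and twelve-pulse gates have $1-F<5.2\times10^{-6}$, with interaction times of 80 ns and 76 ns.

Longer gates decohere more. Reference [7] gives a simulated decoherence error of $3.4\times10^{-4}$ for a 40-ns gate without delays. Scaling this linearly with time suggests that the twelve-pulse CZ gate pays off for $|\varepsilon|\gtrsim1\%$. This is only an estimate.

Three limitations apply.

1. The area excludes switching time. If every strong pulse needs a 20-ns settling delay, as in Ref. [7], the extra pulses outweigh the saving. Leakage to the coupler during the edges is also outside Eq. (1).
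2. A polarity-independent coupler error also shifts the qubit frequencies. The resulting single-qubit phases are not counted in $\mathcal E$ and must be tracked or echoed separately.
3. A polarity-independent detuning shifts the conditional phase in proportion to the time spent in $|002\rangle$. No control in Eq. (1) cancels it, as is known for Rydberg gates [19].

## III. CONCLUSION

We have determined the minimum exchange area of a CPhase gate at every conditional phase and every order of robustness to coupling errors. The bound holds for all waveforms in the two-level model. Repeated mirror-symmetric bipolar sequences approach it, and they also cancel flux offsets to first order in leakage, conditional phase and single-qubit phases.

The four-pulse gate is the most direct candidate for an experiment. It uses the BAT controls, needs no additional interaction time, and reduces the flux-offset infidelity from second to fourth order. Whether it raises the measured fidelity of a given device will depend on switching times and coherence, and remains to be tested.

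## Appendix A: Overview of robust phase-gate schemes

In the frame that removes $\Delta(t)$, Eq. (1) describes a two-level system driven with a controllable phase. Our gate becomes a $z$ rotation through an angle of magnitude $2\phi$, with Rabi area $2A$. Table II uses this correspondence to compare results from both settings.

Reference [11] gives a robust inversion with Rabi area about $1.86\pi$. Applying it, then $D(\phi)$, then its inverse gives an order-two gate with $A\approx5.84$.

**TABLE II.** Comparison of schemes.

| Scheme | Area | Order | First-order flux-offset protection |
|---|---|---|---|
| Net-zero and BAT [4–7] | $\pi$ or more | 1 | Phases only |
| Time-optimal rotation [20] | $\sqrt{\phi(2\pi-\phi)}$ | 1 | Not addressed |
| Two inversions from [11] | 5.84 | 2 | Not addressed |
| Composite swaps [8,9] | $\pi m$ | $m$ | Not addressed |
| This work | $2M\theta_M\to A_m(\phi)$ | Any $m$ | Phases and leakage |

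## Appendix B: Construction of the pulse sequences

Here we prove Result 1. Polynomial design of equal-area sequences is due to Low, Yoder and Chuang [21], and its symmetric form to Wang, Dong and Lin [22]. Steps 1 and 2 reprove that factorization in the form we need.

We write $\vartheta=\lambda\theta$ and $Z(\xi)=e^{i\xi\sigma_z}$. We use the Fejér–Riesz theorem [23]: a nonnegative cosine polynomial of degree at most $M$ in $2\vartheta$ equals $|p(e^{2i\vartheta})|^2$ for a real polynomial $p$ of degree at most $M$.

**1. Completion.** Apply the theorem to $1-h(\cos\vartheta)^2$ and write $e^{-iM\vartheta}p(e^{2i\vartheta})=b+id$. Here $b$ is real and even in $\vartheta$, and $d$ is real and odd. The matrix

$$
W=h+ib\,\sigma_z+id\,\sigma_x
$$

satisfies

$$
W\in SU(2),\qquad W^T=W,\qquad W(-\vartheta)=\sigma_zW(\vartheta)\sigma_z . \tag{B1}
$$

It contains only even frequencies of modulus at most $M$.

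**2. Factorization.** Let $W$ satisfy Eq. (B1), with even frequencies and highest frequency $k\ge2$. The coefficient of $e^{ik\vartheta}$ has the form

$$
\begin{pmatrix}\zeta&\tau\\ \tau&\zeta^*\end{pmatrix},\qquad\tau\in\mathbb R .
$$

Since $\det W=1$, we have $|\zeta|=|\tau|\ne0$. Choose $e^{2i\xi}=-\zeta/\tau$. The leading coefficient of $\widetilde W=Z(-\xi)WZ(-\xi)$ is then $-\tau(1-\sigma_x)$.

In the eigenbasis of $\sigma_x$, only the entry $\widetilde W_{--}$ contains frequency $k$. The coefficient of $e^{i(2k-2)\vartheta}$ in the determinant must vanish, so $\widetilde W_{++}$ does not contain frequency $k-2$ either.

Passing to $W'=X^{-1}\widetilde WX^{-1}$ multiplies the entries $\widetilde W_{\pm\pm}$ by $e^{\pm2i\vartheta}$ and leaves the others unchanged. Thus $W'$ has highest frequency at most $k-2$. It still satisfies Eq. (B1), which bounds its negative frequencies as well.

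Iteration ends at a constant matrix that commutes with $\sigma_z$. Therefore

$$
W=Z(\xi_n)XZ(\xi_{n-1})\cdots XZ(\xi_0),\qquad\xi_j=\xi_{n-j},
$$

with even $n\le M$.

**3. Conditional phase.** At $\vartheta=0$, the trace gives $\cos\sum_j\xi_j=s$. Conjugation by $\sigma_x$ reverses every $\xi_j$ and preserves the trace. We may therefore take $\sum_j\xi_j=(\pi-\phi)/2$ modulo $2\pi$.

Set $\alpha_j=-2\xi_j$. Since $D(-2\xi)=e^{-i\xi}Z(\xi)$, Eq. (6) gives $V=e^{i(\phi-\pi)/2}W$. Using $W^2=2hW-1$, we obtain

$$
U=e^{i\phi}(1-2hW). \tag{B2}
$$

As $W$ is unitary, $\mathcal E=2|h|$.

**4. Flux offsets.** Every factor in Eq. (6) is a symmetric matrix, so transposition reverses their order. This preserves the phases and exchanges the polarities. Hence $V(\delta)^T=V(-\delta)$, and both $\mathrm{tr}\,V$ and $\det V$ are even in $\delta$. Equation (5) gives

$$
\mathcal E\le|\mathrm{tr}\,V|+|\det V+e^{i\phi}|\le2|h|+O(|\delta|^2).
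$$

The single-qubit phases are even because both polarities occur equally often.

**5. Comparison with an arbitrary sequence.** Every path from $|101\rangle$ back to itself contains an even number of transitions. For $2M$ pulses, $u$ is therefore an even polynomial in $\cos\vartheta$ of degree at most $2M$. The same holds for $\mathcal E^2/4$, which lies in $[0,1]$ and equals $s^2$ at $\vartheta=0$.

Factor $\mathcal E^2/4=|p(e^{2i\vartheta})|^2$ with $p(1)=s$. Then $h=\mathrm{Re}[e^{-iM\vartheta}p(e^{2i\vartheta})]$ meets the hypotheses of Result 1 and satisfies $2|h|\le\mathcal E$. ∎

## Appendix C: Optimization of the exchange area

Here we prove Result 2.

**1. A comparison inequality.** Let $P$ be a real polynomial of degree $M$ divisible by $(x^2-1)^m$, and put $n=M-2m$. Suppose $P$ alternates in sign at $n+1$ points of $(-1,1)$, with $|P|\ge1$ at each. Let $R$ be a real polynomial of degree at most $2M$, divisible by $(x^2-1)^{2m}$, with $0\le R\le1$ on $[-1,1]$. Then

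$$
R(x)\le P(x)^2\qquad(x>1). \tag{C1}
$$

To prove this, take as nodes the $n+1$ alternation points and the $n$ zeros of $P$ between them. The polynomial $(P^2-R)/(x^2-1)^{2m}$ has degree at most $2n$. It is nonnegative at the alternation points and nonpositive at the zeros. For $x>1$, the Lagrange basis polynomials of these nodes have the same respective signs. Every term of the interpolation formula is therefore nonnegative.

**2. Equal pulses.** Consider an order-$m$ sequence of $2M$ pulses. We may assume $0<\theta<\pi/2$. By step 5 of Appendix B,

$$
\mathcal E^2/4=R(x),\qquad x=\frac{\cos\lambda\theta}{\cos\theta},
$$

where $R$ is even, has degree at most $2M$, and lies in $[0,1]$ on $[-1,1]$. Since $dx/d\lambda\ne0$ at $\lambda=1$, it has zeros of order at least $2m$ at $x=\pm1$. At $\lambda=0$, Eq. (C1) gives $s^2\le P_M(\sec\theta)^2$. Hence $\theta\ge\theta_M$.

Conversely, $h(c)=P_M(c\sec\theta_M)$ is bounded by one for $|c|\le\cos\theta_M$. It increases from zero to $s$ on $[\cos\theta_M,1]$, and has a zero of order $m$ at $\cos\theta_M$. Result 1 gives an order-$m$ gate, so

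$$
A_m(\phi)\le2M\theta_M . \tag{C2}
$$

**3. Arbitrary controls.** Take any order-$m$ control of area $A$. The Dyson series shows that $u(\lambda)$ is entire. Conjugation by $\sigma_z$ shows that it is even, and $u(0)=1$. For complex $\lambda$, the state norm grows at a relative rate of at most $|g|\,|\mathrm{Im}\,\lambda|$. Thus $|u(\lambda)|\le e^{A|\mathrm{Im}\,\lambda|}$.

Define

$$
G(y)=\frac12-\frac14\left[e^{-i\phi}u(\lambda)+e^{i\phi}u(\lambda^*)^*\right],\qquad\lambda^2=1+y^2 .
$$

Because $u$ is even, $G$ is an even entire function of $y$. For real $y$ it equals $\mathcal E^2/4$. Also,

$$
2(\mathrm{Im}\,\lambda)^2=|1+y^2|-1-\mathrm{Re}\,y^2\le2(\mathrm{Im}\,y)^2 .
$$

Near $y=0$ we have $\lambda-1\simeq y^2/2$, while $y=i$ corresponds to $\lambda=0$. Hence, for a constant $C$,

$$
\begin{gathered}
0\le G\le1\ \text{on }\mathbb R,\qquad|G(y)|\le Ce^{A|\mathrm{Im}\,y|},\\
G(y)=O(y^{4m})\ \text{as }y\to0,\qquad G(i)=s^2 .
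\end{gathered} \tag{C3}
$$

**4. Reduction to polynomials.** We claim that any even entire $G$ satisfying Eq. (C3) forces

$$
2M\theta_M\le A\,\frac{M}{M-2m}\,\big[1+O(M^{-4m})\big]. \tag{C4}
$$

We use Levitan's periodization [18], with a higher power of the kernel to preserve the zero. Let $M>2m$, $L=2\pi(M-2m)/A$ and $\mathrm{sinc}\,z=\sin z/z$. Set

$$
G_L(y)=\sum_{k\in\mathbb Z}G(y+kL)\,\mathrm{sinc}^{4m}\!\left(\frac{\pi y}{L}+k\pi\right).
$$

The series converges locally uniformly to an even entire function of period $L$. On the real axis $0\le G_L\le1$, because $\sum_k\mathrm{sinc}^2(z+k\pi)=1$. Every term vanishes to order at least $4m$ at $y=0$.

Since $A+4m\pi/L=2\pi M/L$, we have $|G_L(y)|\le C'e^{2\pi M|\mathrm{Im}\,y|/L}$. Shifting the contour in its Fourier coefficients shows that $G_L$ has no harmonics above $M$. Therefore $G_L(y)=R(\cos(\pi y/L))$, with $R$ as in step 1.

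At $y=i$, the $k=0$ term is at least $s^2$. Each other term has modulus at most $Ce^A[\sinh(\pi/L)/(\pi|k|)]^{4m}$. Equation (C1) then gives

$$
P_M\big(\cosh(\pi/L)\big)\ge s\,\big[1-O(M^{-4m})\big].
$$

Define $\chi_M>0$ by $\cosh\chi_M=\sec\theta_M$, so that $\theta_M\le\chi_M$. The function $P_M(\cosh\chi)/\chi^{2m}$ increases for $\chi>0$, because all zeros of $P_M$ lie in $[-1,1]$. Comparison with Eq. (8) gives $\chi_M\le(\pi/L)[1+O(M^{-4m})]$. This proves Eq. (C4).

For physical controls we may take $C=1$, so the error term is uniform as $A$ decreases to $A_m(\phi)$. Equations (C2) and (C4) now give Eq. (9) and the stated rate. ∎

As a check, for $m=1$ we have $P_M(x)=T_M(x\cos\frac{\pi}{2M})$, where $T_M$ is the Chebyshev polynomial. Then $\cos\theta_M=\cos\frac{\pi}{2M}\big/\cos\frac{\pi-\phi}{2M}$. Equation (9) returns the known limit $\sqrt{\phi(2\pi-\phi)}$ [20].

## Appendix D: Bounds on the minimum area

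Here we prove Result 3. Let $S(y)=y\,j_{2m-1}(y)$. This function is even and entire, has a zero of order $2m$ at the origin, and obeys $|S(y)|\le Ce^{|\mathrm{Im}\,y|}$. Its power series gives $S(it)=(-1)^m\mathcal I_m(t)$.

**1. Upper bound.** Choose $t>0$ with $\mathcal I_m(t)=B_ms$. Then $G(y)=[S(ty)/B_m]^2$ satisfies Eq. (C3) with $A=2t$. Equations (C2) and (C4) give $A_m\le2t$.

**2. Lower bound.** Put $\nu=2m$ and $n=M-\nu$. With the Gegenbauer polynomial $C_n^{(\nu)}$, define

$$
v(\psi)=\sin^\nu\!\psi\;\frac{C_n^{(\nu)}(\cos\psi)}{|C_n^{(\nu)}(0)|}.
$$

This function has $n$ simple zeros in $(0,\pi)$ and satisfies [23]

$$
v''+Qv=0,\qquad Q=M^2-\frac{\nu(\nu-1)}{\sin^2\psi}.
$$

We apply Sonin's argument on $(0,\pi/2]$. While $Q\le0$, both $v$ and $v'$ stay positive, so there is no extremum. Where $Q>0$, the function $v^2+v'^2/Q$ has derivative $-Q'v'^2/Q^2\le0$. It equals one at $\pi/2$, so every extremum has $|v|\ge1$. By symmetry this holds on all of $(0,\pi)$.

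Thus $v$, viewed as a polynomial in $\cos\psi$, can serve as $P$ in Eq. (C1). Taking $R=P_M^2$ gives $s\le|v(i\chi_M)|$.

The Mehler–Heine formula [23] states that

$$
\frac{C_n^{(\nu)}(\cos(y/n))}{C_n^{(\nu)}(1)}\to(2\nu-1)!!\,\frac{j_{\nu-1}(y)}{y^{\nu-1}}
$$

locally uniformly for complex $y$. For even $n$ we also have $C_n^{(\nu)}(1)/|C_n^{(\nu)}(0)|\sim n^\nu/(2\nu-1)!!$. Hence $v(y/M)\to S(y)$ locally uniformly.

By Result 2, $\theta_M\to0$ and $M\chi_M\to A_m/2$. Therefore $s\le\mathcal I_m(A_m/2)$, which completes Eq. (11).

**3. Asymptotics.** The small-angle scaling follows from the leading term of $\mathcal I_m$.

For large $m$, write $\mathcal I_m(t)=\sqrt{\pi t/2}\,I_\mu(t)$ with $\mu=2m-\frac12$. The Debye expansion [24] gives

$$
\ln\mathcal I_m(\mu z)=\mu\left[\sqrt{1+z^2}+\ln\frac{z}{1+\sqrt{1+z^2}}\right]+O(1),
$$

uniformly on compact subsets of $z>0$. The bracket is increasing and has a simple zero at $z_0$.

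Sonin's argument for $S''+[1-\nu(\nu-1)/y^2]S=0$ shows that the maxima of $|S|$ decrease to one. The largest lies before the first positive zero of $J_\mu$, which is $O(m)$. Since $S=\sqrt{\pi y/2}\,J_\mu$ and $|J_\mu|\le1$, we have $1\le B_m=O(\sqrt m)$. Both sides of Eq. (11) are therefore $2\mu z_0+O(\log m)$.

**4. Strict improvement.** For $\phi\ne\pi$, Eq. (13) gives $A_m<\pi m$.

For $\phi=\pi$, a product of functions satisfying Eq. (C3) again satisfies it, with the orders and areas added. Hence $A_{m+m'}(\pi)\le A_m(\pi)+A_{m'}(\pi)$. Equation (16) gives $\tan^2\theta_6=z_1/3$, so $A_2(\pi)\le12\theta_6<6$. With $A_1(\pi)=\pi$, we obtain $A_m(\pi)<\pi m$ for all $m\ge2$. ∎

## Appendix E: Explicit phases and calibration procedure

**Four pulses.** Moving the outer phases cyclically changes neither the trace nor $u$, so we take $V=D(\alpha_-)XD(\alpha_+)X$. Then $\det V=e^{i(\alpha_++\alpha_-)}$, and

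$$
\frac{\mathrm{tr}\,V}{2e^{i(\alpha_++\alpha_-)/2}}
=\cos^2\vartheta\,\cos\frac{\alpha_++\alpha_-}{2}-\sin^2\vartheta\,\cos\frac{\alpha_+-\alpha_-}{2}. \tag{E1}
$$

Equation (14) gives $\det V=-e^{i\phi}$ and makes the right side equal to $s(1-\sin^2\vartheta/\sin^2\theta)$.

This gate needs no calibrated full swap. First, sweep $\alpha_+-\alpha_-$ at fixed sum to reach the leakage-free point $\mathrm{tr}\,V=0$. Next, measure the conditional phase. On this branch it depends on $\alpha_++\alpha_-$ with slope exactly one, so one measurement fixes the sum for every target angle. Finally, retune the difference, which leaves $\det V$ unchanged.

**Eight pulses.** Put $w=\cos2\vartheta$ and $Y=XZ(-\gamma/2)X$. Then

$$
Y_{11}=w\cos\frac\gamma2-i\sin\frac\gamma2,\qquad|Y_{12}|^2=(1-w^2)\cos^2\frac\gamma2 .
$$

The phases of one half sum to $4\gamma=\phi-\pi$, and its normalized half-trace is

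$$
h=\mathrm{Re}\big(e^{-i\gamma}Y_{11}^2\big)-|Y_{12}|^2\cos q .
$$

This is quadratic in $w$. With Eq. (15), its values at $w=1,-1,0$ are $s$, $1$ and $(1-\sqrt s)^2/4$. Hence

$$
h=\tfrac14\big[(1+\sqrt s)\,w-(1-\sqrt s)\big]^2=s\left(1-\frac{\sin^2\vartheta}{\sin^2\theta}\right)^2 .
$$

The angle $q$ is real. Indeed, $|\gamma|<\pi/4$ keeps the numerator in Eq. (15) between 0 and 0.4, and the denominator above 0.85.

**Flux-offset errors.** Let $\rho=\kappa/(2g)$. Up to phases that cancel between the polarities, a rectangular full swap is $-i\sigma_x\pm i\rho\sigma_z+O(\rho^2)$. The BAT leakage amplitude then has modulus

$$
|\rho\,(1+e^{i(\phi-\pi)})|=s|\kappa|/g
$$

to first order.

For the four-pulse CZ gate, $\alpha_\pm=0$ and $\det V=1$. With $\Theta=\frac\pi4\sqrt{1+\rho^2}$,

$$
\tfrac12\mathrm{tr}\,V=\cos2\Theta+\frac{2\rho^2}{1+\rho^2}\sin^2\Theta=\left(1-\frac\pi4\right)\rho^2+O(\rho^4).
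$$

Since $\mathcal E=|\mathrm{tr}\,V|$ here, Eq. (17) follows.

## References

[1] F. W. Strauch *et al.*, Phys. Rev. Lett. **91**, 167005 (2003).

[2] F. Yan *et al.*, Phys. Rev. Applied **10**, 054062 (2018).

[3] F. Marxer *et al.*, arXiv:2508.16437.

[4] M. A. Rol *et al.*, Phys. Rev. Lett. **123**, 120502 (2019).

[5] V. Negîrneac *et al.*, Phys. Rev. Lett. **126**, 220502 (2021).

[6] C. Scarato *et al.*, arXiv:2503.11204.

[7] N. S. Smirnov *et al.*, arXiv:2509.04965.

[8] B. T. Torosov and N. V. Vitanov, Phys. Rev. A **90**, 012341 (2014).

[9] H. L. Gevorgyan and N. V. Vitanov, Phys. Rev. A **109**, 052625 (2024).

[10] P. Chernev, M. Al-Mahmoud, and A. A. Rangelov, arXiv:2601.13923.

[11] G. Dridi, K. Liu, and S. Guérin, Phys. Rev. Lett. **125**, 250403 (2020).

[12] X. Cao, J. Cui, M. H. Yung, and R.-B. Wu, arXiv:2309.05360.

[13] S. Kukita, H. Kiya, and Y. Kondo, Phys. Rev. A **106**, 042613 (2022).

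[14] J. Zeng and X.-H. Deng, arXiv:2510.07183.

[15] Z.-A. Zhao *et al.*, arXiv:2607.00660.

[16] L. H. Pedersen, N. M. Møller, and K. Mølmer, Phys. Lett. A **367**, 47 (2007).

[17] M. Lachance, E. B. Saff, and R. S. Varga, "Bounds for incomplete polynomials vanishing at both endpoints of an interval," in *Constructive Approaches to Mathematical Models* (Academic Press, 1979).

[18] N. I. Achieser, *Theory of Approximation* (Ungar, 1956).

[19] S. Jandura, J. D. Thompson, and G. Pupillo, arXiv:2210.06879.

[20] A. D. Boozer, Phys. Rev. A **85**, 012317 (2012).

[21] G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016).

[22] J. Wang, Y. Dong, and L. Lin, Quantum **6**, 850 (2022).

[23] G. Szegő, *Orthogonal Polynomials*, 4th ed. (AMS, 1975), Secs. 1.2, 4.7, 7.31 and 8.1.

[24] *NIST Digital Library of Mathematical Functions*, Secs. 10.14, 10.21 and 10.41.
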